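\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{fullpage}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{proposition}{\textbf{Proposition}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{problem}{\textbf{Problem}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\wt{\operatorname{wt}}
\newcommand\rank{\operatorname{rank}}
\newcommand\ord{\operatorname{ord}}
\newcommand\Xtri{X_{\mathrm{tri}}}
\newcommand\Egr{E_{\mathrm{gr}}}
\newcommand\Esub{E_{\mathrm{sub}}}
\newcommand\Eun{E_{\mathrm{un}}}
\newcommand\C{\mathbb{C}}
\newcommand\ft{\mathfrak{t}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fu{\mathfrak{u}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fg{\mathfrak{g}}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf{1}}

\title{Tangent spaces of the trianguline variety and the Bruhat order}
\author{Claude}
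\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The trianguline variety is the local Galois-theoretic counterpart of an
eigenvariety. We determine the dimension of its tangent space, and the image
of the differential of its weight map, at every generic de Rham point. The
Hodge--Tate weights need not be distinct. Such a point has a type
$v\leqslant w$ in the Bruhat order. For distinct weights, Breuil, Hellmann and
Schraen gave an upper bound for the dimension, and Mowlavi showed that it is
attained when $(v,w)$ is a ``good pair.'' We find that in general the
derivatives of the weights satisfy one linear relation for each position at
which the rank functions of $v$ and $w$ agree, and no others.

This follows from a computation in the local model, valid for every reductive
group and every parabolic subgroup. The points of the model are described by
directed paths in the Bruhat graph, and its tangent vectors by flows in that
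graph. In particular, a conjecture of Breuil, Hellmann and Schraen holds for
good pairs only. Their upper bound is strict for some bad pairs and is attained
for others. This answers questions of Mowlavi.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of Kisin~\cite{Kisin} on the eigencurve, the local geometry of
eigenvarieties has been studied by deforming representations of $p$-adic Galois
groups. In rank $n$ the relevant space is the \textit{trianguline variety}
$\Xtri$ of Hellmann~\cite{Hellmann} and Breuil, Hellmann and
Schraen~\cite{BHS1}. Let $K$ be a finite extension of $\mathbb{Q}_p$, and let
$L$ be a finite extension of $\mathbb{Q}_p$ containing all its conjugates. Fix
an $n$-dimensional representation of $\operatorname{Gal}(\overline K/K)$ over
the residue field of $L$. Then $\Xtri$ is the reduced Zariski closure of the
set of pairs $(\varrho,\delta)$, where $\varrho$ is a trianguline lift and
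$\delta=(\delta_1,\dots,\delta_n)$ is the parameter, assumed regular, of a
triangulation of $\varrho$. It is an equidimensional rigid analytic space over
$L$. It carries the \textit{weight map} $\wt=(\wt_\tau(\delta_a))_{\tau,a}$,
where $\tau$ runs through the embeddings of $K$ into $L$.

A point $x=(\varrho,\delta)$ is \textit{generic} if for $a\neq b$ neither
$\delta_a\delta_b^{-1}$ nor $\delta_a\delta_b^{-1}|\cdot|_K$ is an algebraic
character of $K^\times$. Our subject is the tangent space $T_x\Xtri$ at a
generic $L$-point for which $\varrho$ is de Rham. These points include the
generic crystalline points and their companion points. Tangent spaces at such
points were used in~\cite{BHS2,BHS3} to prove classicality theorems and to
find singular points on eigenvarieties.

Two permutations are attached to $x$ and $\tau$. The $\tau$-component of
$D_{\mathrm{dR}}(\varrho)$ has a complete flag $\mathcal{D}_\bullet$ coming from
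the triangulation, and it has the Hodge filtration. Let
$I_\tau\subseteq\{1,\dots,n\}$ be the set of dimensions of the nonzero steps of
the Hodge filtration, and let $\mathcal{F}_i$ be the step of dimension $i$. Let
$W_\tau\subseteq\mathfrak{S}_n$ be the stabilizer of the sets $\{1,\dots,i\}$
with $i\in I_\tau$. For $z\in\mathfrak{S}_n$ put
\[ z[i,j]=\{z(1),\dots,z(i)\}\cap\{1,\dots,j\}. \]
Then $v_\tau,w_\tau\in\mathfrak{S}_n/W_\tau$ are defined by
\[ \dim(\mathcal{F}_i\cap\mathcal{D}_j)=|v_\tau[i,j]|,\qquad
\wt_\tau(\delta_{w_\tau(1)})\leqslant\cdots\leqslant\wt_\tau(\delta_{w_\tau(n)}). \]
One has $v_\tau\leqslant w_\tau$ in the Bruhat order. Dropping $\tau$ from the
notation, let $m(v,w)$ be the number of transpositions $r$ whose action on
cosets satisfies $v<rv\leqslant w$.

Suppose first that the Hodge--Tate weights are distinct, so that $W_\tau=1$.
Breuil, Hellmann and Schraen~\cite[Proposition~4.1.5]{BHS3} proved that
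\begin{equation}
\label{bhsbound}
\dim T_x\Xtri\leqslant\dim\Xtri+\sum_\tau\bigl(m(v_\tau,w_\tau)-
\rank(w_\tau v_\tau^{-1}-1)\bigr).
\end{equation}
The last term accounts for the relations $t_{v(i)}=t_{w(i)}$ among the
derivatives $t_a$ of the weights; for these see also~\cite{Bergdall,BHS2}.
Equality in (\ref{bhsbound}) would follow from Conjecture~2.3.7 of~\cite{BHS3},
which we recall below. Mowlavi~\cite{Mowlavi1,Mowlavi2} proved the conjecture,
and equality at crystalline points, for a class of pairs $(v,w)$ that he called
\textit{good}. He also found bad pairs for which the conjecture fails. He left
open whether (\ref{bhsbound}) is strict for bad pairs, whether the conjecture
fails for all of them, and by how much it fails. For repeated Hodge--Tate
weights a local model was constructed by Wu~\cite{Wu}, but we know of no
general formula for the tangent space.

The answer depends on the places where two rank functions meet. Call
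$(i,j)\in I\times\{1,\dots,n\}$ \textit{tight} if $|v[i,j]|=|w[i,j]|$, and
consider the linear system
\begin{equation}
\label{tight}
\sum_{a\in v[i,j]}t_a=\sum_{a\in w[i,j]}t_a\qquad\text{for all tight $(i,j)$.}
\end{equation}
Let $e(v,w)$ be its rank. We will prove:

\begin{theorem}
\label{maintheorem}
Let $x$ be a generic de Rham $L$-point of $\Xtri$. Then
\[ \dim T_x\Xtri=\dim\Xtri+\sum_\tau\bigl(m(v_\tau,w_\tau)-e(v_\tau,w_\tau)\bigr). \]
The image of the differential of the weight map at $x$ is the product over
$\tau$ of the solution spaces of \textup{(\ref{tight})} for $(v_\tau,w_\tau)$.
The point $x$ is smooth if and only if, for every $\tau$, the interval
$[v_\tau,w_\tau]$ is a Boolean lattice and the transpositions counted by
$m(v_\tau,w_\tau)$ are the edges of a forest on $\{1,\dots,n\}$. For distinct
weights the forest condition alone suffices.
\end{theorem}

For distinct weights, smoothness is also discussed in~\cite{BHS3,Mowlavi2}. In
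that case the equations with $j=n$ are equivalent to $t_{v(i)}=t_{w(i)}$. So
(\ref{bhsbound}) is an equality exactly when they imply the other equations.
Here are three examples, with $K=\mathbb{Q}_p$.

\begin{itemize}
\item Let $v=1324$ and $w=4231$. Then $m=4$ and $wv^{-1}=(1\,4)(2\,3)$. The
tight position $(2,2)$ gives the further relation $t_1=t_2$, so $e=3$. The
tangent space has dimension $\dim\Xtri+1$, while (\ref{bhsbound}) gives
$\dim\Xtri+2$. Block sums of this pair make the gap arbitrarily large.
\item Let $v=124356$ and $w=563421$. We will see that this pair is bad. However,
every nontrivial equation in (\ref{tight}) is one with $j=6$, so
(\ref{bhsbound}) is an equality.
\item Let $n=3$, $I=\{1,3\}$, $v(1)=1$ and $w(1)=3$. Then $m=2$ and $e=1$. The
point is singular, although the two transpositions form a forest.
\end{itemize}

Theorem~\ref{maintheorem} is deduced from results on the local model, which
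make sense for any connected complex reductive group $G$. Let
$T\subseteq B\subseteq P$ be a maximal torus, a Borel subgroup and a parabolic
subgroup, and let $U$ be the unipotent radical of $B$. Lie algebras are denoted
by the corresponding gothic letters. For $w\in W/W_P$ let $C_w=BwP/P$, with
closure $S_w$. We write $w$ also for the $T$-fixed point of $C_w$. Let $\xi_\psi$
be the vector field on $G/P$ defined by $\psi\in\fb$, and put
\[ V_w=\{(x,\psi)\in C_w\times\fb\mid\xi_\psi(x)=0\},\qquad Y_w=\overline{V_w}. \]
The closure is taken in $G/P\times\fb$ and has its reduced structure. The fibre
of $V_v$ over $v$ is $\ft\oplus\fn_v$, where $\fn_v=\fu\cap\Ad(v)\fp$. The local
model for $\Xtri$ is $G\times^BY_w$, and de Rham points correspond to the points
$(v,0)$.

The \textit{Bruhat graph} of $W/W_P$ has an edge $y\to z$, labeled by the
positive root $\beta$, whenever $z=r_\beta y>y$. Here $r_\beta$ is the
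reflection in $\beta$. By a \textit{flow} from $v$ to $w$ of value $h\in\ft$ we
mean an assignment of an element of $\ker\beta\subseteq\ft$ to each edge inside
$[v,w]$, where $\beta$ is the label of the edge, such that the net outflow is
$h$ at $v$, is $-h$ at $w$, and is zero at the other vertices. If $v=w$ every
$h$ is allowed. The values of flows form a subspace $\ft_{v,w}$ of $\ft$.

\begin{theorem}
\label{thm:tangent}
For $v\leqslant w$ in $W/W_P$ we have
$T_{(v,0)}Y_w=T_vS_w\oplus\fn_v\oplus\ft_{v,w}$.
\end{theorem}

We will also describe $\ft_{v,w}$ by a linear system in $\ell(w)$ unknowns, and
by the units on an open Richardson variety (Proposition~\ref{threespaces}).
Points, as opposed to tangent vectors, correspond to flows along a single
directed path.

\begin{theorem}
\label{thm:points}
Let $h\in\ft$ and $\nu\in\fn_v$. Then $(v,h+\nu)\in Y_w$ if and only if there is
a directed path from $v$ to $w$ in the Bruhat graph all of whose labels vanish
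on $h$.
\end{theorem}

For $P=B$, Conjecture~2.3.7 of~\cite{BHS3} predicts that $(v,h+\nu)\in Y_w$
whenever $wv^{-1}$ fixes $h$. The pair $(v,w)$ is good if there is a directed
path from $v$ to $w$ whose labels vanish on the fixed space of $wv^{-1}$. A
vector space is not a finite union of proper subspaces, so
Theorem~\ref{thm:points} shows that \textit{the conjecture fails for every bad
pair}. It also gives the dimension of $Y_w\cap V_v$. This is $\dim\fb$ minus
the least rank of the set of labels of a directed path from $v$ to $w$.

Theorem~\ref{thm:tangent} is not a formal consequence of
Theorem~\ref{thm:points}. In the second example above,
$wv^{-1}=(1\,5\,2\,6)(3\,4)$. A path whose reflections preserve these two cycles
would have to exchange $4$ and $3$ in the decreasing direction, so the pair is
bad. Hence only scalar $h$ occur in Theorem~\ref{thm:points}. But $\ft_{v,w}$
has dimension two, so the fibre of $Y_w$ over $v$ is not reduced. Tangent
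vectors therefore cannot all be produced from curves in this fibre.

Instead we classify the equations of $Y_w$ that are linear in $\psi$. They are
differential forms on $S_w$ with logarithmic poles along the boundary. By the
extension theorem of Greb, Kebekus, Kov\'acs and Peternell~\cite{GKKP}, they
remain logarithmic on a Bott--Samelson resolution. That resolution has a chart,
centered at a greedy subexpression for $v$, which the torus contracts to a
point. In this chart an invariant logarithmic form has constant coefficients,
and it follows that the form comes from units.

Our method uses the fact that $Y_w$ is a cone in the $\fb$ direction, and it
does not settle the following.

\begin{problem}
Determine $T_x\Xtri$ at the generic points with integral weights that are not
de Rham.
\end{problem}

\section{The Bruhat graph and greedy subexpressions}
\label{sec:bruhat}

We identify $W/W_P$ with the set of minimal coset representatives, and we recall
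that the projection $W\to W/W_P$ preserves the Bruhat order. For this and the
lifting property see~\cite[Chapter~2]{BjornerBrenti}. Characters of $T$ are
regarded as elements of $\ft^*$. Fix $v\leqslant w$ in $W/W_P$.

A \textit{potential} on $[v,w]$ is a function $\chi:[v,w]\to\ft^*$ such that
$\chi(z)-\chi(y)\in\C\beta$ for every edge $y\to z$ in $[v,w]$ with label
$\beta$. Define
\[ \Egr=\{\chi(w)-\chi(v)\mid\text{$\chi$ is a potential on $[v,w]$}\}. \]
Consider the linear map that sends a choice of elements of $\ker\beta$ on the
edges to its net outflows at the vertices. The potentials form the annihilator
of its image. Therefore
\begin{equation}
\label{duality}
\ft_{v,w}=\Egr^{\perp}.
\end{equation}
Potentials are the linear sections of the structure sheaf of the moment graph.
For closely related uses of this graph, in the study of the coefficient of $q$
in Kazhdan--Lusztig polynomials, see~\cite{Patimo,BGL}.

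Fix a reduced expression $w=s_1\cdots s_\ell$, and let $\alpha_j$ be the simple
root of $s_j$. For a \textit{subexpression} $\eps\in\{0,1\}^\ell$ put
\[ u_j(\eps)=s_1^{\eps_1}\cdots s_j^{\eps_j},\qquad u_0(\eps)=1,\qquad u(\eps)=u_\ell(\eps). \]
Let $\one=(1,\dots,1)$. We say that $\eps$ is \textit{greedy at $j$} if
$v^{-1}u_j(\eps)<v^{-1}u_j(\eps)s_j$. Given $\eps_1,\dots,\eps_{j-1}$, exactly
one value of $\eps_j$ is greedy. Let $\eps^0$ be the subexpression that is greedy
everywhere. For $1\leqslant i\leqslant\ell$ let $\eps^i$ be the one that is
greedy everywhere except at $i$. These are left-to-right analogues of the
positive subexpressions of Deodhar~\cite{Deodhar} and Marsh and
Rietsch~\cite{MarshRietsch}, and of the almost positive ones recalled
in~\cite{BGL}.

\begin{lemma}
\label{greedy}
We have $u(\eps^0)=v$.
\end{lemma}

\begin{proof}
The element $v^{-1}u(\eps^0)$ is obtained from $v^{-1}$ by applying the maps
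$z\mapsto\min(z,zs_j)$ for $j=1,\dots,\ell$ in turn. By the mixed meet theorem of
Bump and Chetard~\cite[Theorem~3]{BumpChetard}, $u(\eps^0)$ is therefore the
Bruhat maximum of the elements that lie below $v$ in the right weak order and
below $w$ in the Bruhat order. Since $v\leqslant w$, this maximum is $v$.
\end{proof}

Let $J$ be the set of $i\in\{1,\dots,\ell\}$ with $u(\eps^i)\in vW_P$. For
$c\in\C^\ell$ define
\[ \lambda_c(\eps)=\sum_{j=1}^{\ell}\eps_j\,c_j\,u_{j-1}(\eps)\alpha_j, \]
and let
\[ \Esub=\{\lambda_c(\one)-\lambda_c(\eps^0)\mid c\in\C^\ell,\
\lambda_c(\eps^i)=\lambda_c(\eps^0)\text{ for all $i\in J$}\}. \]
The aim of this section is to prove that $\Egr\subseteq\Esub$.

\begin{lemma}
\label{extend}
Suppose that $P=B$. Let $s=r_\alpha$ be a simple reflection with $ws<w$, and let
$v'=\min(v,vs)$. Then every potential $\chi$ on $[v,w]$ extends to a potential
on $[v',w]$ such that, for some constant $c$,
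\begin{equation}
\label{sstep}
\chi(zs)-\chi(z)=c\,z\alpha\qquad\text{for all $z\in[v',w]$.}
\end{equation}
\end{lemma}

\begin{proof}
Write $z^+=\max(z,zs)$ and $z^-=\min(z,zs)$. By the lifting property both maps
preserve the order. Hence $z\in[v',w]$ if and only if $z^+\in[v,w]$.

Let $M=\{z\leqslant w\mid z^-\geqslant v\}$. This is the set of $z$ such that $z$
and $zs$ both lie in $[v,w]$. For $z\in M$ write
$\chi(zs)-\chi(z)=c(z)z\alpha$. Then $c(zs)=c(z)$. Let $z\to y$ be an edge in
$M$ with label $\beta$ and $y\neq zs$. Modulo $\C\beta$ we have
\[ \chi(y)\equiv\chi(z),\qquad\chi(ys)\equiv\chi(zs),\qquad
y\alpha\equiv z\alpha\not\equiv0, \]
so $c(y)=c(z)$. If $z\in M$ then $[z,w]\subseteq M$, so $z$ is joined to $w$
inside $M$. Thus $c(z)$ is a constant $c$. If $M$ is empty take $c=0$. We may
now extend $\chi$ by $\chi(z^-)=\chi(z^+)+c\,z^+\alpha$. This agrees with the
given values, and (\ref{sstep}) holds.

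It remains to check an edge $z\to y$ in $[v',w]$, with label $\beta$. If $y=zs$
we use (\ref{sstep}). Otherwise $z^{-1}\beta$ is a positive root different from
$\alpha$, so $sz^{-1}\beta$ is positive and $zs\to ys$ is also an edge with
label $\beta$. By (\ref{sstep}), $\chi(ys)-\chi(zs)\equiv\chi(y)-\chi(z)$ modulo
$\C\beta$. So we may assume that $z=z^+$. Then $v\leqslant z<y\leqslant w$, and
the condition holds by hypothesis.
\end{proof}

\begin{proposition}
\label{grsub}
We have $\Egr\subseteq\Esub$.
\end{proposition}

\begin{proof}
Let $\chi$ be a potential. Composing with $W\to W/W_P$ gives a potential on the
interval $[v,w]$ of $W$, which we also call $\chi$. We claim, for any potential
on an interval $[v,w]$ of $W$, that there are $\mu\in\ft^*$ and $c\in\C^\ell$
with
\begin{equation}
\label{potformula}
\chi(u(\eps))=\mu+\lambda_c(\eps)\qquad\text{whenever $u(\eps)\geqslant v$.}
\end{equation}
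This is trivial if $\ell=0$. Otherwise extend $\chi$ by Lemma~\ref{extend} with
$s=s_\ell$, and call the constant $c_\ell$. Restrict the extension to $[v',ws]$.
Induction on $\ell$ provides $\mu$ and $c_1,\dots,c_{\ell-1}$. If
$u(\eps)\geqslant v$ then $u_{\ell-1}(\eps)\in[v',ws]$, and by (\ref{sstep})
\[ \chi(u(\eps))=\chi(u_{\ell-1}(\eps))+\eps_\ell\,c_\ell\,u_{\ell-1}(\eps)\alpha_\ell. \]
This proves the claim.

For $i=0$ and for $i\in J$ the element $u(\eps^i)$ lies in $vW_P$. So it is
$\geqslant v$, and our potential takes the value $\chi(v)$ there. By
(\ref{potformula}), $\lambda_c(\eps^i)=\lambda_c(\eps^0)$ for $i\in J$, and
$\chi(w)-\chi(v)=\lambda_c(\one)-\lambda_c(\eps^0)$.
\end{proof}

\section{Points of the local model}
\label{sec:points}

In this section we prove Theorem~\ref{thm:points}. Let $\kappa$ denote the
projection $\fb\to\ft$, and also the function $(x,\psi)\mapsto\kappa(\psi)$. It
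is $B$-invariant. For a subspace $F\subseteq\ft$ put
$V_z(F)=V_z\cap\kappa^{-1}(F)$. This is a vector bundle over the affine space
$C_z$. Since $\dim\fn_z=\dim\fu-\ell(z)$, we have
\begin{equation}
\label{dimV}
\dim V_z(F)=\dim\fu+\dim F.
\end{equation}
In particular $\dim Y_z=\dim\fb$. The variety $Y_z$ is $B$-stable and is
contained in the union of the $V_y$ with $y\leqslant z$.

\begin{lemma}
\label{divisors}
Let $H\subseteq Y_z$ be an irreducible closed subset of codimension one, whose
generic point lies in $V_y$ with $y\neq z$. Then there is an edge $y\to z$, and
if $\beta$ is its label then $H=\overline{V_y(\ker\beta)}$.
\end{lemma}

\begin{proof}
We begin as in~\cite[Lemma~2.3.4]{BHS3}. If $\xi_\psi(gP)=0$ then
$\Ad(g^{-1})\psi\in\fp$. Projecting to the Levi quotient and then to its adjoint
quotient gives a morphism to $\ft/W_P$. On $V_z$ this morphism is the class of
$z^{-1}\kappa$, and by continuity the same is true on $Y_z$. So at a point of
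$Y_z\cap V_y$ the value of $\kappa$ is fixed by some element of $yW_Pz^{-1}$.

By irreducibility there is one such element $a$ with
$H\cap V_y\subseteq V_y(\ft^a)$. We have $a\neq1$ because $y\neq z$. Now
(\ref{dimV}) shows that $\ft^a$ is a hyperplane and that $H$ is the closure of
$V_y(\ft^a)$. Hence $a=r_\beta$ for a positive root $\beta$, and $r_\beta z=y<z$
in $W/W_P$.
\end{proof}

\begin{lemma}
\label{edge}
If $z\to z'$ is an edge with label $\beta$, then
$Y_z\cap\kappa^{-1}(\ker\beta)\subseteq Y_{z'}$.
\end{lemma}

\begin{proof}
Every irreducible component of the left side has codimension one in $Y_z$.
Suppose that its generic point lies in $V_y$ with $y\neq z$. By
Lemma~\ref{divisors} there is an edge $y\to z$, whose label must be $\beta$. This
is impossible, since $r_\beta z>z$. So the left side is the closure of
$V_z(\ker\beta)$.

It is therefore enough to show that $(z,h+\nu)\in Y_{z'}$ when $\nu\in\fn_z$ and
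$\pm\beta$ are the only roots vanishing on $h$. Since $r_\beta z>z$, the root
space $\fg_\beta=\C e_\beta$ lies in $\fn_z$. By the Jordan decomposition in the
Lie algebra of the solvable group $B\cap zPz^{-1}$, the element $h+\nu$ is
conjugate under that group to $h+ce_\beta$ for some $c$. We may assume that
$c\neq0$, since $Y_{z'}$ is closed. For $s\in\C^\times$ let
$g_s=\exp(-ce_\beta/2s)$. Then
\[ g_s\cdot(z',h+s\beta^\vee)=(g_sz',\,h+s\beta^\vee+ce_\beta) \]
lies in $V_{z'}$. As $s\to0$ the point $g_sz'$ moves along the $T$-stable curve
joining $z'$ to $z$, and tends to $z$. So $(z,h+ce_\beta)\in Y_{z'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:points}]
If there is a path whose labels vanish on $h$, apply Lemma~\ref{edge} to its
edges in turn. For the converse we use induction on $\ell(w)$, the case $v=w$
being trivial. The set $V_w$ is a dense affine open subset of $Y_w$, so its
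complement has pure codimension one. If $v\neq w$ and $(v,h+\nu)\in Y_w$, then
by Lemma~\ref{divisors} this point lies in $\overline{V_y(\ker\beta)}$ for some
edge $y\to w$ with label $\beta$. Thus $\beta(h)=0$ and $(v,h+\nu)\in Y_y$, and
the induction hypothesis applies to $y$.
\end{proof}

\section{Linear equations and units}
\label{sec:units}

Fix $v\leqslant w$ in $W/W_P$. Let $U^-$ be opposite to $U$, and put
\[ A=S_w\cap vU^-P/P,\qquad A^\circ=A\cap C_w. \]
Thus $A$ is a $T$-stable affine neighborhood of $v$ in $S_w$. It is normal,
because Schubert varieties are normal~\cite[Theorem~3.2.2]{BrionKumar}. The
complement of $A^\circ$ in $A$ is a union of Schubert divisors. The units on
$A^\circ$ modulo constants form a lattice, on which the connected group $T$ acts
trivially. So every unit $f$ satisfies $f(tx)=\lambda(t)f(x)$ for a character
$\lambda$, its \textit{weight}. Let $\Eun\subseteq\ft^*$ be the span of these
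weights. We will show that $\Eun^\perp$ is the toral part of the tangent space,
and then that $\Eun=\Egr$.

The ideal of $Y_w\cap(A\times\fb)$ in $\C[A\times\fb]$ is graded by the degree in
$\psi$, and its part of degree zero vanishes. Its part $\mathcal{I}_1$ of degree
one consists of the regular maps $\varphi:A\to\fb^*$ such that
$\varphi(x)(\psi)=0$ whenever $x\in A^\circ$ and $\xi_\psi(x)=0$. The vector
fields $\xi_\psi$ span the tangent bundle of $A^\circ$. So the formula
$\varphi(\cdot)(\psi)=\omega(\xi_\psi)$ identifies $\mathcal{I}_1$ with the space
of regular $1$-forms $\omega$ on $A^\circ$ such that every $\omega(\xi_\psi)$
extends to a regular function on $A$.

\begin{lemma}
\label{dlog}
If $f$ is a unit on $A^\circ$ of weight $\lambda$, then $d\log f\in\mathcal{I}_1$,
and the corresponding $\varphi$ satisfies $\varphi(v)|_\ft=\lambda$.
\end{lemma}

\begin{proof}
A Schubert divisor is $B$-stable, so $\xi_\psi$ preserves its ideal. Hence
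$\xi_\psi(f)/f$ has no pole along it. By normality $\xi_\psi(f)/f$ is regular on
$A$. For $\psi\in\ft$ it is the constant $\lambda(\psi)$.
\end{proof}

To prove a converse we use a resolution. Let $\widetilde C\subseteq\widetilde S$
be the Schubert cell and Schubert variety of $w$ in $G/B$, and let
$\partial\widetilde S=\widetilde S\setminus\widetilde C$. Put
$\widetilde A=\widetilde S\cap vU^-B/B$. The projection $\widetilde S\to S_w$ is
an isomorphism over $C_w$, and it maps $\widetilde A$ into $A$. Let $P_j$ be the
minimal parabolic subgroup containing $B$ and $s_j$, and let
\[ Z=P_1\times^B\cdots\times^BP_\ell/B,\qquad
\pi_j:Z\to G/B,\quad[p_1,\dots,p_\ell]\mapsto p_1\cdots p_jB. \]
Then $\pi=\pi_\ell:Z\to\widetilde S$ is the Bott--Samelson resolution. The
divisors $D_j=\{p_j\in B\}$ form a simple normal crossing divisor
$\partial Z=\pi^{-1}(\partial\widetilde S)$, and $\pi$ is an isomorphism over
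$\widetilde C$. Let $Z_A\subseteq Z$ be the preimage of $A$.

For each subexpression $\eps$ there is an open chart $O_\eps\cong\C^\ell$ of $Z$,
given by
\[ (y_1,\dots,y_\ell)\mapsto
[\,\dot s_1^{\eps_1}\exp(y_1e_{-\alpha_1}),\dots,
\dot s_\ell^{\eps_\ell}\exp(y_\ell e_{-\alpha_\ell})\,]. \]
These charts cover $Z$. We denote the origin of $O_\eps$ by $\eps$. The torus
acts linearly on $O_\eps$, scaling $y_j$ by the root $-u_j(\eps)\alpha_j$. The
divisor $D_j$ meets $O_\eps$ in $\{y_j=0\}$ if $\eps_j=0$, and misses it
otherwise. In particular $O_\one\cong C_w$.

Choose a cocharacter $\gamma$ of $T$ with $\langle v\alpha,\gamma\rangle<0$ for
all positive roots $\alpha$. The \textit{attracting set} of a fixed point
consists of the $x$ such that $\gamma(s)x$ tends to it as $s\to0$. The attracting
sets of $v$ in $\widetilde S$ and in $S_w$ are $\widetilde A$ and $A$. On
$O_\eps$, the cocharacter $\gamma$ scales $y_j$ with a positive exponent if
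$v^{-1}u_j(\eps)\alpha_j$ is positive, that is, if $\eps$ is greedy at $j$.
Otherwise the exponent is negative. So the attracting set of $\eps$ is the
subspace of $O_\eps$ on which the nongreedy coordinates vanish. These sets
partition $Z$. Put $O=O_{\eps^0}$, and let $Q_i$ be the closure of the attracting
set of $\eps^i$.

\begin{lemma}
\label{cells}
\textup{(i)} We have $O\subseteq\pi^{-1}(\widetilde A)\subseteq Z_A$.

\smallskip\noindent
\textup{(ii)} The prime divisors contained in $Z\setminus O$ are
$Q_1,\dots,Q_\ell$. We have $Q_i\cap O_{\eps^i}=\{y_i=0\}$, and $Q_i$ meets $Z_A$
if and only if $i\in J$.

\smallskip\noindent
\textup{(iii)} If $k<i$ then $\eps^i\notin Q_k$.
\end{lemma}

\begin{proof}
The chart $O$ is the attracting set of $\eps^0$, so (i) follows from
Lemma~\ref{greedy}. The attracting sets of codimension one are those of the
$\eps^i$, and the open set $Z_A$ is the union of the attracting sets of the
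$\eps$ with $u(\eps)\in vW_P$. This gives (ii).

For (iii), project $Z$ to the Bott--Samelson variety of $s_1\cdots s_k$. There
the image of $\eps^0$ has an open attracting set $O'$. The point $\eps^k$ has a
different image, so $Q_k$ maps into the complement of $O'$. But $\eps^i$ has the
same image as $\eps^0$.
\end{proof}

We will use the following case of~\cite[Theorem~1.5]{GKKP}. Let $(S,D)$ be a
complex quasi-projective log canonical pair with $D$ reduced. Let $g:S'\to S$ be
a log resolution, and let $D'$ be the largest reduced divisor in the preimage of
the non-klt locus. Then $g_*\Omega^1_{S'}(\log D')$ is reflexive. Consequently, a
$1$-form that is a section of $\Omega^1_S(\log D)$ outside a closed subset of
codimension two has at worst logarithmic poles along every prime divisor of
$S'$.

\begin{lemma}
\label{logpoles}
Every $\omega\in\mathcal{I}_1$ pulls back to a section of
$\Omega^1_Z(\log\partial Z)$ over $\pi^{-1}(\widetilde A)$.
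\end{lemma}

\begin{proof}
Regard $\omega$ as a regular form on $\widetilde A\cap\widetilde C$. The
functions $\omega(\xi_\psi)$ are regular on $\widetilde A$.

Let $D$ be a component of $\partial\widetilde S$, and let $z$ be the $T$-fixed
point in its open cell. By normality and $B$-equivariance, $\widetilde S$ and $D$
are smooth at $z$. Choose a local equation $y$ of $D$ at $z$ that is a
$T$-eigenvector. Its weight is a root, since all weights of $T_z(G/B)$ are
roots. So some $h\in\ft$ has $\xi_h(y)=y$, and $\xi_h$ vanishes at $z$. The
values at $z$ of the fields $\xi_\psi$ span $T_zD$. Hence these fields generate
the logarithmic tangent sheaf $T_{\widetilde S}(-\log D)$ near $z$, and in
particular at the generic point of $D$. By duality, if $D$ meets $\widetilde A$
then $\omega$ is a section of $\Omega^1(\log D)$ at that generic point.

Next, the pair $(\widetilde S,\partial\widetilde S)$ is log canonical. This is
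well known, and we recall the reason. By~\cite[Proposition~2.2.2]{BrionKumar}
the line bundle $\omega_Z(\partial Z)$ is pulled back from $G/B$. So we can
choose a canonical divisor with $K_Z+\partial Z=\pi^*H$, where $H$ is a Cartier
divisor on $\widetilde S$. Pushing forward gives
$K_{\widetilde S}+\partial\widetilde S=H$. Thus
$K_Z+\partial Z=\pi^*(K_{\widetilde S}+\partial\widetilde S)$, and
$(Z,\partial Z)$ is a simple normal crossing pair.

Now apply the extension theorem to a log resolution of
$(\widetilde A,\widetilde A\cap\partial\widetilde S)$ that dominates
$\pi^{-1}(\widetilde A)$. It shows that $\omega$ has at worst logarithmic poles
along each $D_j$ that meets $\pi^{-1}(\widetilde A)$. The form is regular off
$\partial Z$, and $\Omega^1_Z(\log\partial Z)$ is locally free, so the lemma
follows.
\end{proof}

\begin{proposition}
\label{invariant}
Every $T$-invariant $\omega\in\mathcal{I}_1$ is a linear combination of forms
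$d\log f$, where $f$ is a unit on $A^\circ$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{cells}(i) and~\ref{logpoles}, on $O$ we may write
\[ \omega=\sum_{\eps^0_j=0}g_j\,\frac{dy_j}{y_j}+\sum_{\eps^0_j=1}g_j\,dy_j \]
with polynomials $g_j$. Since $\gamma$ scales every $y_j$ with a positive
exponent, invariance forces the $g_j$ to be constant in the first sum and zero
in the second. Choose a basis $b_1,\dots,b_k$ of the additive group generated by
these constants. Then $\omega=\sum_ib_i\,d\log f_i$, where the $f_i$ are Laurent
monomials in the $y_j$, and the $b_i$ are linearly independent over
$\mathbb{Q}$.

Regard the $f_i$ as rational functions on the smooth variety $A^\circ$, on which
$\omega$ is regular. For each prime divisor $Q$ of $A^\circ$, the residue of
$\omega$ along $Q$ is $\sum_ib_i\ord_Q(f_i)$, and it is zero. Hence all
$\ord_Q(f_i)$ vanish, and the $f_i$ are units.
\end{proof}

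\begin{proposition}
\label{tangentunits}
We have $T_{(v,0)}Y_w=T_vS_w\oplus\fn_v\oplus\Eun^\perp$. Hence the image of
$d\kappa$ at $(v,0)$ is $\Eun^\perp$, and
\begin{equation}
\label{excess}
\dim T_{(v,0)}Y_w-\dim Y_w=\dim T_vS_w-\ell(v)-\dim\Eun.
\end{equation}
\end{proposition}

\begin{proof}
Equations of degree at least two in $\psi$ have zero differential at $(v,0)$. So
the tangent space is $T_vS_w\oplus\mathfrak{l}$, where $\mathfrak{l}\subseteq\fb$
is the common kernel of the $\varphi(v)$ with $\varphi\in\mathcal{I}_1$. The
forms $dg$ with $g\in\C[A]$ lie in $\mathcal{I}_1$, and they show that
$\mathfrak{l}\subseteq\ft\oplus\fn_v$. Theorem~\ref{thm:points} with $h=0$ shows
that $\fn_v\subseteq\mathfrak{l}$.

It remains to find $\mathfrak{l}\cap\ft$. The map $\mathcal{I}_1\to\ft^*$ given by
$\varphi\mapsto\varphi(v)|_\ft$ is $T$-invariant. Since $\mathcal{I}_1$ is a sum
of weight spaces, its image is the image of the $T$-invariants. By
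Proposition~\ref{invariant} and Lemma~\ref{dlog} this image is $\Eun$. Formula
(\ref{excess}) follows from $\dim\fn_v=\dim\fu-\ell(v)$.
\end{proof}

\begin{proposition}
\label{threespaces}
We have $\Eun=\Egr=\Esub$.
\end{proposition}

\begin{proof}
By Proposition~\ref{grsub} it suffices to prove that $\Eun\subseteq\Egr$ and
$\Esub\subseteq\Eun$.

Let $f$ be a unit on $A^\circ$ of weight $\lambda$. Its divisor on $A$ is the
restriction of a $B$-stable Weil divisor $\Delta$ supported on
$S_w\setminus C_w$. The set where $\Delta$ is Cartier is open and $B$-stable and
contains $v$. It therefore contains $C_z$ for every $z\in[v,w]$. On this set
$\mathcal{O}(\Delta)$ is a $T$-equivariant line bundle. Let $\chi(z)$ be the
weight of its fibre at $z$. An edge $y\to z$ with label $\beta$ corresponds to a
curve in $C_z\cup\{y\}$ through $y$ and $z$, which is fixed pointwise by the
subtorus with Lie algebra $\ker\beta$. So $\chi(y)$ and $\chi(z)$ agree on
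$\ker\beta$, and $\chi$ is a potential. The bundle is generated by $1$ at $w$ and
by $1/f$ at $v$. Thus $\chi(w)=0$ and $\chi(v)=\lambda$, proving that
$\lambda\in\Egr$.

The equations defining $\Esub$ are rational. So for the second inclusion we may
take $c\in\mathbb{Z}^\ell$ with $\lambda_c(\eps^i)=\lambda_c(\eps^0)$ for all
$i\in J$. Let $\mathcal{L}(\mu)$ be the homogeneous line bundle on $G/B$ whose
fibre at $zB$ has weight $z\mu$. Let $\pi_0$ be the constant map to the base
point, and put
\[ \mathcal{L}=\bigotimes_{j=1}^\ell\bigl(\pi_{j-1}^*\mathcal{L}(\alpha_j)\otimes
\pi_j^*\mathcal{L}(-\alpha_j)\bigr)^{\otimes c_j}. \]
Since $u_{j-1}(\eps)\alpha_j-u_j(\eps)\alpha_j=2\eps_ju_{j-1}(\eps)\alpha_j$, the
fibre of $\mathcal{L}$ at $\eps$ has weight $2\lambda_c(\eps)$. On each affine
space $O_\eps$ the bundle has a generating section $\sigma_\eps$. This section
is unique up to a scalar, so it is an eigenvector, of weight
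$2\lambda_c(\eps)$.

Regard $\sigma=\sigma_{\eps^0}$ as a rational section on $Z_A$. By
Lemma~\ref{cells}(ii) its divisor there is $\sum_{i\in J}b_iQ_i$ for some
integers $b_i$. Suppose that they are not all zero, and take the largest $i$
with $b_i\neq0$. By Lemma~\ref{cells}(ii) and (iii), the section
$y_i^{-b_i}\sigma$ generates $\mathcal{L}$ near $\eps^i$, where $y_i$ is the
coordinate on $O_{\eps^i}$. So the weights of the fibres at $\eps^i$ and $\eps^0$
differ by $b_i$ times a root. This contradicts the choice of $c$.

Hence $\sigma$ generates $\mathcal{L}$ on $Z_A$. The ratio $\sigma/\sigma_\one$
is then a unit on $Z_A\cap O_\one=A^\circ$. Its weight is
$\pm2(\lambda_c(\one)-\lambda_c(\eps^0))$, as required.
\end{proof}

Theorem~\ref{thm:tangent} now follows from (\ref{duality}) and
Propositions~\ref{tangentunits} and~\ref{threespaces}. We end the section by
deciding when the right side of (\ref{excess}) vanishes.

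\begin{proposition}
\label{smooth}
The variety $Y_w$ is smooth at $(v,0)$ if and only if the weights of $T$ on
$T_vS_w/T_vC_v$ are linearly independent and $[v,w]$ is a Boolean lattice. If
$P=B$, the first condition implies the second.
\end{proposition}

\begin{proof}
Let $N=S_w\cap U^-vP/P$. There is a standard $T$-equivariant isomorphism
$A\cong C_v\times N$, compatible with the Schubert cells
(compare~\cite[Lemma~A4]{KazhdanLusztig}). Hence $T_vN\cong T_vS_w/T_vC_v$, and
$\Eun$ is spanned by the weights of the units on the open Richardson variety
$N\cap C_w$. Moreover, for $z\in[v,w]$ the variety $N\cap S_z$ is irreducible of
dimension $\ell(z)-\ell(v)$. By (\ref{excess}), smoothness means that
$\dim\Eun=\dim T_vN$.

Since $\gamma$ contracts $N$ to $v$, there is an equivariant closed embedding of
$N$ in $T_vN$. So $\Eun$ lies in the span of the weights of $T_vN$, and
smoothness forces these to be independent. Assume that they are. Then the closed
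irreducible $T$-stable subsets of $T_vN$ are its coordinate subspaces. Thus
$N=T_vN$, and $z\mapsto N\cap S_z$ is a rank-preserving embedding of $[v,w]$ in
the lattice of coordinate subspaces. The variety $N\cap C_w$ is the complement
of the hyperplanes corresponding to the coatoms of $[v,w]$. So $\dim\Eun$ is the
number of coatoms.

If the interval is Boolean, this number is $\dim N$. Conversely, if it is
$\dim N$, then every coordinate subspace is an intersection of varieties
$N\cap S_z$. Such an intersection is a union of varieties of the same form. Being
irreducible it is one of them, so the interval is Boolean.

If $P=B$, every Bruhat interval of length two has four elements. View the
maximal chains of $[v,w]$ as orderings of the coordinates. They then form a set
stable under adjacent transpositions, so all orderings occur and $[v,w]$ is
Boolean.
\end{proof}

\section{Proof of Theorem~\ref{maintheorem}}

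We first make the units explicit for $G=\GL_n$. Let $B$ be the group of upper
triangular matrices, and let $P$ be the stabilizer of the standard flag with
steps of dimensions $i\in I$. Write $t_1,\dots,t_n$ for the coordinates on $\ft$.

\begin{proposition}
\label{typeA}
For $G=\GL_n$, the space $\ft_{v,w}=\Eun^\perp$ is the solution space of
\textup{(\ref{tight})}.
\end{proposition}

\begin{proof}
The map $B\to C_w$ given by $b\mapsto bwP$ is $T$-equivariant when $T$ acts on
$B$ by conjugation. The preimage $B'$ of $A^\circ$ is the set where, for every
$i\in I$, the minor of $b$ with rows $v[i,n]$ and columns $w[i,n]$ is nonzero.
We will factor these minors.

Fix $i$. Write $v[i,n]=\{p_1<\cdots<p_i\}$ and $w[i,n]=\{q_1<\cdots<q_i\}$. Since
$v\leqslant w$ we have $p_a\leqslant q_a$. The entry of the submatrix in position
$(a,a')$ is the variable $b_{p_aq_{a'}}$ if $p_a\leqslant q_{a'}$, and is zero
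otherwise. Call $a$ a \textit{break} if $a=i$ or $p_{a+1}>q_a$. The submatrix is
block upper triangular, with blocks ending at the breaks.

The determinant of each diagonal block is an irreducible polynomial. Indeed, it
is homogeneous of degree one in each row and each column. So in any
factorization each row and each column is involved in just one factor. All
entries of the block on or above the subdiagonal are variables. Hence the
diagonal and subdiagonal variables all occur in the determinant, and they link
all the rows and columns to the same factor.

It follows that every unit on $B'$ is a constant times a Laurent monomial in the
diagonal entries of $b$ and these block determinants. The diagonal entries have
weight zero. So $\Eun$ lies in the span of the weights of the block
determinants. Conversely, $U\cap B'$ is the product of $A^\circ$ with an affine
space. So the restriction of a block determinant to $U\cap B'$ is pulled back
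from a unit on $A^\circ$, and its weight lies in $\Eun$. Multiplying the blocks
up to a break $a$, we conclude that $\Eun$ is spanned by the linear forms
\[ (t_{p_1}+\cdots+t_{p_a})-(t_{q_1}+\cdots+t_{q_a}), \]
where $i\in I$ and $a$ is a break for $i$.

If $a$ is a break and $j=q_a$, then $v[i,j]=\{p_1,\dots,p_a\}$ and
$w[i,j]=\{q_1,\dots,q_a\}$, so $(i,j)$ is tight. Conversely, suppose that
$|v[i,j]|=|w[i,j]|=a>0$. Then either $a=i$ or $q_a\leqslant j<p_{a+1}$, so $a$
is a break. The forms above are therefore exactly those of (\ref{tight}).
\end{proof}

\begin{lemma}
\label{schuberttangent}
For $G=\GL_n$, the weights of $T_vS_w/T_vC_v$ are, up to sign, the roots of the
$m(v,w)$ transpositions $r$ with $v<rv\leqslant w$. Each occurs once.
\end{lemma}

\begin{proof}
For $P=B$ this is the theorem of Lakshmibai and Seshadri~\cite{LS}: the tangent
space at $v$ has one weight for each transposition $r$ with $rv\leqslant w$. In
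general, apply their theorem to the preimage of $S_w$ in $G/B$. This is a
Schubert variety, smooth over $S_w$ with fibre $P/B$. The transpositions with
$rvW_P=vW_P$ account for the fibre, and those with $rv<v$ account for $T_vC_v$.
\end{proof}

Finally we recall the local model. It is due to Breuil, Hellmann and
Schraen~\cite[Theorem~1.5]{BHS3} for distinct weights, and to
Wu~\cite[Theorem~1.4]{Wu} in general. The assertion about the weight map is
in~\cite[\S3.3]{BHS3}. It involves only the triangulation, and not the Hodge
filtration.

Let $x=(\varrho,\delta)$ be a generic $L$-point of $\Xtri$ with integral weights.
Take $G=\prod_\tau\GL_n$ over $L$, let $P$ be the standard parabolic subgroup of
the type of the Hodge filtration, and let $w=(w_\tau)$. The variety
\[ X_{P,w}=G\times^BY_w\subseteq G/B\times G/P\times\fg \]
is an irreducible component of the variety of triples consisting of two flags
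and an endomorphism preserving both. The map $\kappa$ extends to it by
$G$-invariance. The triangulation, the Hodge filtration and Fontaine's nilpotent
operator define a point $x_{\mathrm{pdR}}\in X_{P,w}(L)$. The operator is zero
exactly when $\varrho$ is de Rham. The theorem states that there are formally
smooth morphisms
\begin{equation}
\label{localmodel}
\widehat{X}_{\mathrm{tri},x}\longleftarrow\mathfrak{X}\longrightarrow
\widehat{X}_{P,w,x_{\mathrm{pdR}}},
\end{equation}
where $\mathfrak{X}$ is the formal spectrum of a complete noetherian local
$L$-algebra with residue field $L$. The functions $\wt-\wt(x)$ and $\kappa$ have
the same pullback to $\mathfrak{X}$.

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
Let $\varrho$ be de Rham. After translation by $G(L)$ we may assume that
$x_{\mathrm{pdR}}=(B,vP,0)$, where $v=(v_\tau)$. Near this point $X_{P,w}$ is the
product of $U^-$ and $Y_w$, compatibly with $\kappa$. Also
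$Y_w=\prod_\tau Y_{w_\tau}$. These varieties are defined over $\mathbb{Q}$, and
their tangent spaces commute with extension of scalars. So our results over $\C$
apply over $L$.

The morphisms in (\ref{localmodel}) are given by adjoining power series
variables. They preserve the difference between the dimension of the tangent
space and the dimension, and they are surjective on tangent spaces. By
(\ref{excess}), Proposition~\ref{typeA} and Lemma~\ref{schuberttangent}, this
difference is
\[ \sum_\tau\bigl(m(v_\tau,w_\tau)-e(v_\tau,w_\tau)\bigr). \]
The image of $d\wt$ equals the image of $d\kappa$. By
Propositions~\ref{tangentunits} and~\ref{typeA}, this is the product of the
solution spaces of (\ref{tight}). The smoothness criterion follows from
Proposition~\ref{smooth} and Lemma~\ref{schuberttangent}, because a set of roots
$t_a-t_b$ is linearly independent exactly when the edges $\{a,b\}$ form a forest.
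\end{proof}

\end{document}
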